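\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Vh}{\mathcal{V}}
\newcommand{\MUlog}{MU_{\log}}
\newcommand{\Omtop}{\Omega_{\mathrm{top}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sPre}{\mathbf{sPre}}
\newcommand{\hosPre}{\mathrm{ho}\sPre}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Abel-Jacobi formula for cobordant cycles]{A short proof of the Abel-Jacobi formula for cobordant cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Quick's cochain formula for the Abel-Jacobi invariant of a topologically trivial algebraic cobordism class. The original proof first computes Hodge filtered bordism groups in terms of global sections. We show that this step can be omitted: the formula follows from the definition of the invariant and one explicit path.
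\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety. Griffiths' Abel-Jacobi map sends a homologically trivial cycle on $X$ to a point of an intermediate Jacobian. It has two classical descriptions (see \cite[\S 12]{voisin}). One can integrate forms over a chain bounding the cycle. Or one can follow Deligne and observe that the class of the cycle in Deligne cohomology lies in a subgroup isomorphic to the Jacobian.

Hopkins and Quick \cite{hq} extended the second description to the algebraic cobordism $\Omega^*(X)$ of Levine and Morel \cite{lm}. They lifted the natural map $\varphi_{MU}\colon\Omega^p(X)\to MU^{2p}(X)$ to a Hodge filtered bordism group, which sits in an exact sequence
\begin{equation}\label{ses}
0\to J_{MU}^{2p-1}(X)\to \MUlog^{2p}(p)(X)\to MU^{2p}(X).
\end{equation}
On the kernel $\Omtop^p(X)$ of $\varphi_{MU}$, the lift defines a homomorphism
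\[
\Phi_{MU}\colon \Omtop^p(X)\to J_{MU}^{2p-1}(X).
\]
Quick \cite[Theorem 4.8]{aj} then found a counterpart of the first description. He represents the lift of $\alpha\in\Omtop^p(X)$ by a map $q\colon X\to MU_{2p}$, a form $\omega$ and a cochain $c$. Given a nullhomotopy $H$ of $q$ and a filtered primitive $\eta$ of $\omega$, he shows that $\Phi_{MU}(\alpha)$ is the class of the cocycle
\[
\iota^*H-I(\eta)+c.
\]
Here $\iota$ is a fundamental cocycle of $MU$, and $I$ is integration.

Most of the proof in \cite{aj} goes into identifying the whole group $\MUlog^{2p}(p)(X)$ with the set of components of a space of triples. This uses a stalkwise comparison of homotopy pullbacks in two model structures, the characterization of fibrant objects by hypercovers, and descent for three simplicial presheaves and for their homotopy pullback.

The point of this note is that the identification is not needed. A triple determines a Hodge filtered class for formal reasons, and the formula says that two particular triples determine the same class. To prove such an equality it suffices to join the two triples by a path. We never need to know whether the map from components to classes is injective or surjective. Even the existence of a triple for $\alpha$ follows afterwards, by solving the formula for $c$.

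Like \cite{aj}, we start from the construction of $\Phi_{MU}$ in \cite{hq}, including the sequence \eqref{ses}, without which the theorem cannot be stated. That construction does involve descent (see \cite{compact}), and we do not claim to simplify it. Our main identity, Proposition \ref{key}, is independent of \eqref{ses}, and we use none of the lemmas or propositions of \cite{aj}.

The formula and the idea of deforming a triple to one with trivial map and form are Quick's. The path we write down, whose existence is asserted in \cite[\S 4.3]{aj}, is the classical one behind the Mayer-Vietoris sequence of a homotopy pullback (see Dyer and Roitberg \cite{dr}). Triples and the use of slant products come from Hopkins and Singer \cite{hs}. More recently, Haus and Quick \cite{ghfc, push} have built a geometric model of Hodge filtered cobordism and described an Abel-Jacobi invariant in it by currents and Chern-Simons forms. Their formula is a different statement, which we neither use nor reprove.

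In Section 2 we construct the path. In Section 3 we recall the definition of Hodge filtered bordism and apply the path to triples. The theorem is deduced in Section 4.

\section{Paths in homotopy pullbacks}

\subsection{Spaces}

The homotopy pullback of continuous maps $M\xrightarrow{a}B\xleftarrow{b}F$ is the space $P$ of all $(m,\gamma,f)$, where $m\in M$, $f\in F$, and $\gamma$ is a path in $B$ from $a(m)$ to $b(f)$. Paths defined on other intervals are linearly rescaled to $[0,1]$.

\begin{lemma}\label{slide}
Let $(m,\gamma,f)\in P$, let $\mu$ be a path from $m_0$ to $m$, and let $\nu$ be a path from $f_0$ to $f$. Then $(m,\gamma,f)$ lies in the path component of $(m_0,\lambda,f_0)$, where $\lambda$ is the concatenation $a\mu\cdot\gamma\cdot(b\nu)^{-1}$.
\end{lemma}

\begin{proof}
Parametrize $\lambda$ by $[0,3]$, with one unit for each piece. For $t\in[0,1]$ we have $\lambda(t)=a\mu(t)$ and $\lambda(3-t)=b\nu(t)$. Hence
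\[
t\mapsto\big(\mu(t),\ \lambda|_{[t,3-t]},\ \nu(t)\big)
\]
is a path in $P$ from $(m_0,\lambda,f_0)$ to $(m,\gamma,f)$.
\end{proof}

\subsection{Simplicial presheaves}

Let $\sPre$ be the category of simplicial presheaves on smooth complex varieties, with the Nisnevich local projective model structure \cite{blander}. This is a proper simplicial model category in which representable presheaves are cofibrant. Fix a functorial fibrant replacement $\Gh\to R\Gh$.

The homotopy pullback of a diagram $\Mh\to\Bh\leftarrow\Fh$ in $\sPre$ is given, as in any simplicial model category, by the fibrant object
\[
\Ph=R\Mh\times_{R\Bh}(R\Bh)^{\Delta^1}\times_{R\Bh}R\Fh .
\]
Limits and path objects are formed objectwise. So $\Hom_{\hosPre}(X,\Ph)=\pi_0\Ph(X)$ is the set of components of the homotopy pullback of
\[
|R\Mh(X)|\to|R\Bh(X)|\leftarrow|R\Fh(X)|.
\]
Let $P_X$ be the homotopy pullback of $|\Mh(X)|\to|\Bh(X)|\leftarrow|\Fh(X)|$. The maps $\Gh\to R\Gh$ send this diagram to the previous one, and thus induce a map
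\begin{equation}\label{kappa}
\kappa\colon\pi_0P_X\to\Hom_{\hosPre}(X,\Ph).
\end{equation}
No hypothesis on the three presheaves is involved.

\section{Triples and Hodge filtered bordism classes}

From now on, $p$ is an arbitrary integer and $X$ is smooth and projective. Forms, cochains and continuous maps on a variety are taken on its manifold of complex points.

\subsection{Cochains and Eilenberg-MacLane spaces}

For a cochain complex $(D^*,\delta)$, let $K(D^*,2p)$ be the simplicial abelian group given by the Dold-Kan correspondence. A $k$-simplex is an additive map $x$ on the normalized chains of $\Delta^k$ which takes $i$-chains to $D^{2p-i}$ and satisfies $\delta x(\sigma)=x(\partial\sigma)$. Thus a vertex is a cocycle of degree $2p$, and an edge from $z$ to $z'$ is labeled by an element $c\in D^{2p-1}$ with $\delta c=z'-z$. Moreover:
\begin{equation}\label{add}
\text{consecutive edges $c$, $c'$ form a path homotopic to the edge $c+c'$,}
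\end{equation}
relative to the endpoints. Indeed, these three edges bound the $2$-simplex whose value on the top cell is $0$.

Put $\Vh_*=\pi_*MU\otimes\C$. For a smooth variety $U$, let
\[
C^m(U)=\prod_j C^{m+2j}(U;\Vh_{2j})
\]
denote cochains on smooth singular simplices, with $(\delta c)(s)=c(\partial s)$. The cohomology of this complex is $H^*(U;\Vh_*)$. Let $F^pA^*$ be the presheaf of Hodge filtered smooth forms with coefficients in $\Vh_*$ and logarithmic poles at infinity (see \cite[\S 6]{hq}, \cite[\S 3.1]{aj}). We only need its value on the projective variety $X$, which is
\[
F^pA^m(X)=\bigoplus_j F^{p+j}A^{m+2j}(X;\Vh_{2j}).
\]
On the right, $F^{r}$ consists of the sums of forms of types $(k,l)$ with $k\ge r$. Integration over simplices is a natural chain map $I\colon F^pA^*\to C^*$.

\subsection{The class of a triple}

Let $MU_{2p}$ be the $2p$th space of an $\Omega$-spectrum for $MU$. Let $\Mh(U)$ be the simplicial set of continuous maps $\Delta^\bullet\times U\to MU_{2p}$, and write $*$ for the constant map to the base point. Fix a $p$-twisted fundamental cocycle $\iota$ on $MU_{2p}$. This is a singular cocycle of total degree $2p$ with values in $\Vh_*$, representing the map $MU\to H(\Vh_*)$ which is multiplication by $(2\pi\sqrt{-1})^{p+j}$ on $\pi_{2j}$. We take $\iota$ to be normalized and zero on the base point.

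Pullback and slant product define a map $\iota^*\colon\Mh\to K(C^*,2p)$. It sends $g\colon\Delta^k\times U\to MU_{2p}$ to the $k$-simplex $x$ with
\[
x(\sigma)(s)=(-1)^{i(i-1)/2}\,\iota\big(g_*(\sigma\times s)\big),\qquad i=\dim\sigma,
\]
where $\times$ is the shuffle product. The equation $\delta x(\sigma)=x(\partial\sigma)$ follows from $\delta\iota=0$ and $\partial(\sigma\times s)=\partial\sigma\times s+(-1)^i\sigma\times\partial s$. In particular, a map $q$ gives a cocycle $\iota^*q$, and a homotopy $H$ from $*$ to $q$ gives a cochain $\iota^*H$ with $\delta(\iota^*H)=\iota^*q$.

The Hodge filtered bordism group is $\MUlog^{2p}(p)(X)=\Hom_{\hosPre}(X,\Ph)$, where $\Ph$ is the homotopy pullback of
\begin{equation}\label{diagram}
\Mh\xrightarrow{\ \iota^*\ }K(C^*,2p)\xleftarrow{\ I\ }K(F^pA^*,2p).
\end{equation}
These are the $2p$th spaces of the diagram of spectra in \cite[Definition 6.4]{hq}, with the middle term written in cochains. In \cite{aj} the middle term appears as the simplicial group of cocycles on $U\times\Delta^\bullet$. The slant product is the standard equivalence between the two models \cite[Appendix D]{hs}.

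\begin{defn}
A \emph{triple} $(q,\omega,c)$ on $X$ consists of a map $q\colon X\to MU_{2p}$, a closed form $\omega\in F^pA^{2p}(X)$ and a cochain $c\in C^{2p-1}(X)$ with
\[
\delta c=I(\omega)-\iota^*q.
\]
Then $c$ is an edge from $\iota^*q$ to $I(\omega)$, so the triple is a point of the space $P_X$ of diagram \eqref{diagram}. Its \emph{class} $[q,\omega,c]\in\MUlog^{2p}(p)(X)$ is the image of its component under \eqref{kappa}.
\end{defn}

\begin{prop}\label{key}
Let $(q,\omega,c)$ be a triple, let $H$ be a homotopy from $*$ to $q$, and let $\eta\in F^pA^{2p-1}(X)$ satisfy $d\eta=\omega$. Then $h=\iota^*H-I(\eta)+c$ is a cocycle, and
\[
[q,\omega,c]=[*,0,h].
\]
\end{prop}

\begin{proof}
We have $\delta h=\iota^*q-I(\omega)+\delta c=0$. Apply Lemma \ref{slide} to the edges $\mu=H$, $\gamma=c$ and $\nu=\eta$. It joins the given point of $P_X$ to $(*,\lambda,0)$, where $\lambda$ is the loop
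\[
0\xrightarrow{\ \iota^*H\ }\iota^*q\xrightarrow{\ c\ }I(\omega)\xleftarrow{\ I(\eta)\ }0
\]
in $|K(C^*(X),2p)|$. Since $\iota^*H+c=h+I(\eta)$, two applications of \eqref{add} give a based homotopy from $\lambda$ to the loop formed by the single edge $h$. So the two triples lie in the same component of $P_X$, and we apply $\kappa$.
\end{proof}

\section{The formula for the Abel-Jacobi invariant}

\subsection{The definition of the invariant}

The Jacobian in \eqref{ses} is
\[
J_{MU}^{2p-1}(X)=H^{2p-1}(X;\Vh_*)\big/\big(F^pH^{2p-1}(X;\Vh_*)+MU^{2p-1}(X)\big),
\]
where $\iota$ is used to identify $MU^{2p-1}(X)\otimes\C$ with $H^{2p-1}(X;\Vh_*)$. The exact sequence \eqref{ses} comes from the Mayer-Vietoris sequence of $\Ph$ (see \cite[\S 4 and Proposition 6.5]{hq}). Its first map is the connecting map, which regards a loop in the middle term of \eqref{diagram} as a point of the homotopy pullback. Its second map is the projection. In our notation they satisfy
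\[
[z]\mapsto[*,0,z]\qquad\text{and}\qquad[q,\omega,c]\mapsto[q].
\]

Let $\varphi_{\MUlog}\colon\Omega^p(X)\to\MUlog^{2p}(p)(X)$ be the lift of $\varphi_{MU}$ given by \cite[Theorem 7.10]{hq}. For $\alpha\in\Omtop^p(X)$, the element $\Phi_{MU}(\alpha)$ is defined as the unique preimage of $\varphi_{\MUlog}(\alpha)$ in the Jacobian. In other words, for a cocycle $z\in C^{2p-1}(X)$,
\begin{equation}\label{defPhi}
z\text{ represents }\Phi_{MU}(\alpha)\iff[*,0,z]=\varphi_{\MUlog}(\alpha).
\end{equation}

\subsection{The cochain formula}

To see that the form $\eta$ exists, we use the degeneration of the Hodge-de Rham spectral sequence of $X$. It is equivalent to the following statement \cite[1.3.2 and 3.2.13]{hodge2}, which we apply to each summand:
\begin{equation}\label{strict}
\text{every exact form in $F^pA^{2p}(X)$ has a primitive in $F^pA^{2p-1}(X)$.}
\end{equation}

\begin{theorem}[Quick]\label{main}
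Let $X$ be a smooth projective complex variety, $p\in\Z$, and $\alpha\in\Omtop^p(X)$.
\begin{enumerate}
\item[(a)] Let $(q,\omega,c)$ be any triple with class $\varphi_{\MUlog}(\alpha)$. There exist a homotopy $H$ from $*$ to $q$ and a form $\eta\in F^pA^{2p-1}(X)$ with $d\eta=\omega$. For all such $H$ and $\eta$,
\[
h=\iota^*H-I(\eta)+c
\]
is a cocycle whose image in $J_{MU}^{2p-1}(X)$ is $\Phi_{MU}(\alpha)$.
\item[(b)] Such triples exist. One may take for $q$ any map representing $\varphi_{MU}(\alpha)$, and for $\omega$ any closed form in $F^pA^{2p}(X)$ representing the image of $\alpha$ in $H^{2p}(X;\Vh_*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $[q]=\varphi_{MU}(\alpha)=0$, a homotopy $H$ exists. Then $I(\omega)=\delta(c+\iota^*H)$, so $\omega$ is exact by de Rham's theorem, and \eqref{strict} provides $\eta$. For any $H$ and $\eta$, Proposition \ref{key} shows that $h$ is a cocycle with
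\[
[*,0,h]=[q,\omega,c]=\varphi_{\MUlog}(\alpha).
\]
By \eqref{defPhi}, $h$ represents $\Phi_{MU}(\alpha)$.

(b) The given $q$ is nullhomotopic and the given $\omega$ is exact, so we can again choose $H$ and $\eta$. Let $z$ be a cocycle representing $\Phi_{MU}(\alpha)$, and put $c=z-\iota^*H+I(\eta)$. Then $\delta c=I(\omega)-\iota^*q$, so $(q,\omega,c)$ is a triple. By Proposition \ref{key} and \eqref{defPhi}, its class is $[*,0,z]=\varphi_{\MUlog}(\alpha)$.
\end{proof}

\begin{remark}
Part (a) is \cite[Theorem 4.8]{aj}, with the signs of \cite[\S 4.3]{aj}. The hypothesis $\varphi_{MU}(\alpha)=0$ is imposed there in the construction of $h$. Part (b) allows the choice made there, in which $q$ is the Pontryagin-Thom map of a cycle. No separate check is needed that the image of $h$ in the Jacobian is independent of the triple, of $H$ and of $\eta$, because $\Phi_{MU}(\alpha)$ involves none of these choices.
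\end{remark}

\begin{remark}
The proof of Proposition \ref{key} uses no property of $MU$, of the degree $2p$, or of the presheaf of complexes $F^pA^*$ beyond its map to $C^*$. The proposition therefore holds for every rationally even spectrum, in every degree, and on every smooth complex variety, with $\omega$ and $\eta$ logarithmic if the variety is not projective.
\end{remark}

\end{document}
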